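\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dy}{\mathbb{D}}
\newcommand{\Hn}{\mathbb{H}^\nu}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sch}{\mathsf{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sq}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\Hp}[1]{\mathsf{H}^p_{F,\mathrm{#1}}}
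\newcommand{\HF}{\mathsf{H}^p_F}
\newcommand{\ra}[2]{\langle #1:#2\rangle}

\begin{document}

\title{Flag Hardy Spaces on Homogeneous Groups for All $0<p\le1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the flag Hardy space $\HF(G)$ by atoms, area functions, square functions, maximal functions and singular integrals. Here $G$ is any homogeneous group, the flag has any number of steps, and $0<p\le1$. The subgroups in the flag need not commute, and one finite family of singular integrals serves for all $p$. On the Heisenberg group $\Hn$, the flag Riesz transforms of order at most $m$ characterise $\HF$ when $p>(2\nu-1)/(2\nu-1+m)$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Chen, Cowling, Lee, Li and Ottazzi \cite[Theorem A]{CCLLO} proved that eight definitions of the two-parameter flag Hardy space $\mathsf H^1_F$ on the Heisenberg group agree. We extend their theorem to every $p\in(0,1]$, every homogeneous group and every number of parameters.

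\subsection*{Background and questions}

Flag structures arose in the work of M\"uller, Ricci and Stein \cite{MRS}. Nagel, Ricci, Stein and Wainger \cite{NRSW} developed their $L^p$ theory on homogeneous groups. On the Heisenberg group, Han, Lu and Sawyer \cite{HLS} defined flag Hardy spaces for all $p\le1$ by square functions, and \cite{CCLLO} supplied the other characterisations for $p=1$. For the Euclidean model and for weighted spaces, see \cite{HLLW,Wu,HLW}. For one parameter, see \cite{FS,FoS,CG,Sato}.

Cowling, Fan, Li and Yan \cite{CFLY} carried the methods of \cite{CCLLO} to $\mathsf H^1$ on a product of two stratified groups. Related structures with hidden parameters are studied in \cite{WW,LLWW}. Fu, Grafakos, Wang and Wu \cite{FGWW} bound the area function by the maximal function for any number of directions in $\R^n$. The proofs of that bound in \cite{CCLLO,CFLY,FGWW} use Poisson integrals that are harmonic in each parameter separately, so they need convolutions on the different subgroups to commute. This fails for general flags. Three questions therefore remain.

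\medskip
\noindent\textbf{Question 1.} Do the characterisations of \cite{CCLLO} hold when $p<1$?

\noindent\textbf{Question 2.} Do they hold for the flags of \cite{NRSW} on arbitrary homogeneous groups?

\noindent\textbf{Question 3.} For which $p<1$ do flag Riesz transforms characterise $\HF(\Hn)$?

\medskip
\noindent\textbf{Answers.} Theorems A and B answer Questions 1 and 2 for all $p\in(0,1]$. For Question 3, Theorem C gives the range of Calder\'on and Zygmund \cite{CZ} for $\R^{2\nu}$, although the homogeneous dimension is $2\nu+2$. We do not prove that this range is optimal.

\subsection*{Statement of main results}

Let $G$ be a homogeneous group with identity $e$ and homogeneous dimension $Q$, identified with its Lie algebra $\g$. Its dilations $D_t$ have exponents in $[1,d]$, and we fix a Euclidean norm $|\cdot|$ that makes their eigenspaces orthogonal.

Let $\g_1,\dots,\g_k$ be nonzero dilation-invariant \emph{ideals} with sum $\g$, and let $G_i$ be the corresponding subgroups. For nonempty $I\subseteq\{1,\dots,k\}$, put $G_I=\prod_{i\in I}G_i$. The family is a \emph{flag} if $G=G_1\supseteq\dots\supseteq G_k$. We do not assume this, so products of homogeneous groups and families of lines spanning $\R^n$ are included.

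For $\bt\in(\R^+)^k$, define a Euclidean norm on $\g$, and the associated \emph{tubes}, by
\[
\|X\|_\bt^2=\min\Bigl\{\sum_i|Y_i|^2: X=\sum_iD_{t_i}Y_i,\ Y_i\in\g_i\Bigr\},
\qquad T(x,\bt)=\{xy:\|y\|_\bt<1\}.
\]
Let $w_\bt(y)-1$ be the distance from $e$ to $y$ in the left-invariant Riemannian metric given by $\|\cdot\|_\bt$. Elements of $\g$ act as left-invariant vector fields. Put
\[
|\nabla_\bt^nF|=\sup_{\|X_j\|_\bt\le1}|X_1\cdots X_nF|,
\qquad
\|\Phi\|_{\bt,N}=\sum_{n\le N}\int|\nabla_\bt^n\Phi|\,w_\bt^N .
\]

We write $\Sch$ for the Schwartz space, and $\Sch_0$ for the subspace on which all moments vanish. A function $\phi$ on a subgroup is regarded as a measure on $G$, and $\phi_t$ is its image under $D_t$. Given $\phi^i\in\Sch(G_i)$, set
\[
\phi_\bt=\phi^1_{t_1}*\dots*\phi^k_{t_k}.
\]
Let $\Dy=(2^{\mathbb Z})^k$. The letter $\mu$ denotes $dt/t$ or counting measure on $2^{\mathbb Z}$, and also the $k$th power of that measure.

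Let $\mathsf V$ be the space of finite sums of left-invariant derivatives of functions in $C_0(G)$. It contains $L^q(G)$ for $1\le q<\infty$. Each Hardy space below consists of the $f\in\mathsf V$ for which the stated quasinorm is finite.

\begin{definition*}
Take $\phi^i\in\Sch(G_i)$ with integral $1$, and a sufficiently large $N_0$. The quasinorms of $\Hp{radial}$, $\Hp{nontan}$ and $\Hp{gmax}$ are the $L^p$ quasinorms of
\[
\sup_\bt|f*\phi_\bt(x)|,\qquad
\sup_\bt\sup_{T(x,\bt)}|f*\phi_\bt|,\qquad
\G f(x)=\sup_\bt\sup_{\|\Phi\|_{\bt,N_0}\le1}|f*\Phi(x)|.
\]
\end{definition*}

\begin{definition*}
A possibly vector-valued $\psi^i\in\Sch(G_i)$ with mean $0$ is \emph{$\mu$-admissible} if $\int(\psi^i*\tilde\psi^i)_t\,d\mu(t)=\delta_e$ for some dual-vector-valued $\tilde\psi^i\in\Sch_0(G_i)$. For such $\psi^i$, put
\[
\Sq f=\Bigl(\int|f*\psi_\bt|^2\,d\mu(\bt)\Bigr)^{1/2}.
\]
The quasinorm $\|\Sq f\|_p$ defines $\Hp{cts}$ or $\Hp{dis}$, according to the choice of $\mu$. Replacing $|f*\psi_\bt(x)|^2$ by its average over $T(x,\bt)$ defines $\Hp{area}$.
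\end{definition*}

Fix bases $\mathcal Z_i$ of $\g_i$ consisting of unit eigenvectors of the dilations. For each $\bs\in\Dy$, fix a cover $\mathfrak R_\bs$ of $G$ by tubes $T(x,\bs)$ with uniformly bounded overlap, as in Section 1.1. Let $\mathfrak R$ be the disjoint union of the $\mathfrak R_\bs$.

\begin{definition*}
Fix an integer $M>d+4Q/p$. A \emph{particle} of size $\gamma_R$ on $R\in\mathfrak R_\bs$ is a function
\[
a_R=\sum_{\mathbf Z\in\mathcal Z_1\times\dots\times\mathcal Z_k}(D_{s_1}Z_1)^M\cdots(D_{s_k}Z_k)^M\,b_{R,\mathbf Z},
\]
where $b_{R,\mathbf Z}\in C_c^\infty(R)$ and $|\nabla^n_\bs b_{R,\mathbf Z}|\le\gamma_R$ for $n\le kM+1$. An \emph{atom} is a sum $\sum_{R\subseteq\Omega}a_R$, where $\Omega$ is open, $|\Omega|<\infty$ and $\sum\gamma_R^2|R|\le|\Omega|^{1-2/p}$. The quasinorm of $\Hp{atom}$ is the infimum of $(\sum|\lambda_j|^p)^{1/p}$ over the representations $f=\sum\lambda_ja_j$ in $\Sch'$ by atoms $a_j$.
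\end{definition*}

\begin{theoremA}
Let $0<p\le1$. Then
\[
\Hp{atom}=\Hp{area}=\Hp{cts}=\Hp{dis}=\Hp{nontan}=\Hp{radial}=\Hp{gmax},
\]
with equivalent quasinorms, for all choices of the auxiliary functions and parameters.
\end{theoremA}

We call this space $\HF(G)$. A \emph{simple singular kernel} on $G_I$ is a distribution $\int_0^\infty\theta_s\,ds/s$, where $\theta\in\Sch(G_I)$ has mean $0$. Convolution with it is bounded on $L^2(G)$, by the Cotlar--Stein lemma on each coset of $G_I$.

\begin{theoremB}
Right convolution with a simple singular kernel is bounded on $\HF(G)$. Moreover, there is a finite set $\mathcal K$ of convolution products of simple singular kernels, independent of $p$, such that
\[
\|f\|_{\HF}\eqsim\sum_{K\in\mathcal K}\|f*K\|_p\qquad\forall f\in L^2(G)
\]
for every $p\in(0,1]$. For a flag, $\mathcal K$ consists of $\prod_i(2\dim G_i)$ kernels $K_k*\dots*K_1$, with $K_i$ on $G_i$.
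\end{theoremB}

Neither side is assumed finite, here or in Theorem C, and $L^2\cap\HF$ is dense in $\HF$.

\subsection*{Applications}

Let $G=G_1=\Hn$ and let $G_2$ be its centre. For $p=1$ we obtain the space of \cite{CCLLO}, since the radial maximal functions agree. (That paper also allows test functions with Poisson decay, which we do not consider.) Let $\Lap=-\sum_{j=1}^{2\nu}X_j^2$ be the sub-Laplacian and $\mathcal H$ the Hilbert transform in the central variable. For a word $X^\alpha$ of length $|\alpha|\ge0$ in the $X_j$, put $\mathcal R^\alpha=X^\alpha\Lap^{-|\alpha|/2}$.

\begin{theoremC}
Let $m\ge1$ and $(2\nu-1)/(2\nu-1+m)<p\le1$. Then
\[
\|f\|_{\HF(\Hn)}\eqsim\sum_{|\alpha|\le m}\bigl(\|\mathcal R^\alpha f\|_p+\|\mathcal H\mathcal R^\alpha f\|_p\bigr)\qquad\forall f\in L^2(\Hn).
\]
\end{theoremC}

In particular, the transforms used in \cite{CCLLO} for $p=1$ work whenever $1-1/(2\nu)<p\le1$.

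\subsection*{New tools and techniques}

First, we replace harmonic functions by a random product. We multiply independent random elements of all the $G_i$ in one sequence, ordered by size. A function of this product generates an exact $k$-parameter martingale, whether or not the subgroups commute. We apply to it a martingale form of Merryfield's inequality \cite{Mer}. Such a form is due to Rey \cite{Rey}, and the two-parameter martingale distribution inequality is due to Brossard \cite{Bro}. Our contribution here is the transference to $G$.

Second, we write $\delta_e$ as a finite sum of singular kernels, each having one-sided spectrum along a one-parameter subgroup. This is a noncommutative substitute for the conical decompositions used in $\R^n$ (compare \cite{Car,CD}).

Third, for Theorem C, localising the central frequency turns the commutators of the $X_j$ into lower order terms. We add these terms as extra components to a Cauchy--Riemann system, which becomes subharmonic up to a bounded potential.

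The remaining tools are adapted from known ones: normalised bumps \cite{NRSW,Str}, Peetre's maximal function and its self-improving estimates \cite{Pee,ST}, and the level sets of Chang and R.~Fefferman \cite{CF}.

\subsection*{Plan of the paper}

Section 1 contains preliminaries. Sections 2, 3 and 4 treat atoms, square functions and maximal functions. Section 5 treats singular integrals and completes the proofs of Theorems A and B. Section 6 proves Theorem C.

\section{Preliminaries on homogeneous groups}

\subsection{Geometry of tubes}

Put $\ra\bt\bs=\max\{1,t_1/s_1,\dots,t_k/s_k\}$. We write $\bs\vee\bt$ for the coordinatewise maximum, $\one_I$ for the indicator vector of $I$, and $\one=(1,\dots,1)$. We sometimes allow some $t_i$ to vanish. Then $\|\cdot\|_\bt$, $w_\bt$ and $\|\cdot\|_{\bt,N}$ are defined on $G_\bt:=\prod_{t_i>0}G_i$.

If $s\le t$, $Y\in\g_i$ and $Y'\in\g_l$, then $[D_sY,D_tY']=D_t[D_{s/t}Y,Y']$, and the last bracket lies in $\g_l$. Hence
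\begin{equation}\label{bracket}
\|[X,Y]\|_\bt\lesssim\|X\|_\bt\|Y\|_\bt\qquad\text{uniformly in }\bt.
\end{equation}
The eigenspaces of the dilations are orthogonal for $\|\cdot\|_\bt$. Coordinates in an orthonormal basis of eigenvectors are called \emph{$\bt$-coordinates}. In them, by \eqref{bracket}, the following are polynomials with uniformly bounded degrees and coefficients: the group law, the adjoint action, and the matrices relating left-invariant, right-invariant and coordinate vector fields.

The weight $w_\bt$ is symmetric and submultiplicative. Integrating along unit speed curves, one degree at a time, gives $w_\bt(y)\le1+\|y\|_\bt\lesssim w_\bt(y)^C$. If $\bs\le\bu$, then
\begin{equation}\label{compare}
\|X\|_\bu\le\|X\|_\bs\le\ra\bu\bs^d\|X\|_\bu,\qquad w_\bu\le w_\bs\le\ra\bu\bs^dw_\bu .
\end{equation}
Further, $T(e,\lambda\bt)=D_\lambda T(e,\bt)\supseteq\lambda T(e,\bt)$ when $\lambda\ge1$.

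For the centres of the tubes in $\mathfrak R_\bs$, we take a maximal $c$-separated set in the Riemannian metric of $\|\cdot\|_\bs$, with $c$ small and fixed. The overlap is then uniformly bounded. There is a partition of unity $(\pi_R)_{R\in\mathfrak R_\bs}$ with $\pi_R\in C_c^\infty(R)$ and $|\nabla_\bs^n\pi_R|\lesssim_n1$.

\subsection{Bumps}

We call $\Phi$ a \emph{$\bt$-bump} if each $\|\Phi\|_{\bt,N}$ is bounded independently of the scales involved. Equivalently, the density of the measure $\Phi$ in $\bt$-coordinates lies in a bounded subset of the Euclidean Schwartz space. Translating $\Phi$ by $y$, on either side, multiplies $\|\Phi\|_{\bt,N}$ by at most $C_Nw_\bt(y)^{CN}$. Thus, for some $N_1$,
\begin{equation}\label{nontan}
|f*\Phi(xy)|\lesssim w_\bt(y)^{N_1}\|\Phi\|_{\bt,N_0}\,\G f(x).
\end{equation}
In the next lemma, each norm of the output is controlled by finitely many norms of the inputs.

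\begin{lemma}\label{bumps}
\textup{(a)} The convolution of an $\bs$-bump and a $\bt$-bump is an $(\bs\vee\bt)$-bump.

\textup{(b)} Let $\theta\in\Sch(G_I)+\mathbb C\delta_e$ annihilate the polynomials of degree less than $L$. If $\Phi$ is a $\bt$-bump and $s\le\tau:=\min_{i\in I}t_i$, then $\theta_s*\Phi$ and $\Phi*\theta_s$ are $(s/\tau)^L$ times $\bt$-bumps.

\textup{(c)} If $\phi\in\Sch(G_i)$ and $\theta\in\Sch(G_l)$, then $\phi_s*\theta_t-\theta_t*\phi_s$ is $\min\{s/t,t/s\}^{1/2}$ times an $(s\one_{\{i\}}\vee t\one_{\{l\}})$-bump.
\end{lemma}

\begin{proof}
(a) Put $\bu=\bs\vee\bt$. An eigenvector $X$ with $\|X\|_\bu\le1$ splits as $X'+X''$, where $X'$ and $X''$ have the same degree as $X$ and $\|X'\|_\bs,\|X''\|_\bt\le1$. Multiplication $G_\bs\times G_\bt\to G_\bu$ sends the field $(X',X'')$ at $(y,z)$ to $\operatorname{Ad}(z^{-1})X'+X''$. This is $X$ plus eigenvectors of higher degree with polynomial coefficients.

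By descending induction on the degree, $X$ lifts to a polynomial vector field on $G_\bs\times G_\bt$ with bounded coefficients. Integration by parts shows that each derivative $X_1\cdots X_n$ of the convolution is the push-forward of a function in a bounded subset of the Schwartz space. Since $w_\bu(yz)\le w_\bs(y)w_\bt(z)$, (a) follows.

(b) Apply Taylor's formula in $y$ to the translate of $\Phi$ by $D_sy$, and use $\|D_sy\|_\bt\lesssim(s/\tau)|y|$.

(c) By symmetry and dilation, we may assume that $s\le t=1$. The commutator equals $\int\phi_s(y)\,(\theta^y-\theta)*\delta_y\,dy$, where $\theta^y=\delta_y*\theta*\delta_{y^{-1}}$. As $G_l$ is normal, $\|\theta^y-\theta\|_{L^1(G_l)}\lesssim|y|$. So the commutator has $L^1$ norm $O(s)$. It is a bump by (a), and the Euclidean interpolation inequality $\|\Phi\|_{N}\lesssim\|\Phi\|_{L^1}^{1/2}\|\Phi\|_{N'}^{1/2}$ for Schwartz norms gives (c).
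\end{proof}

If $f=\sum X^\alpha f_\alpha\in\mathsf V$, then $f*\Phi$ is a sum of convolutions of the $f_\alpha$ with right-invariant derivatives of $\Phi$. Hence, for some $L$ depending on $f$,
\begin{equation}\label{apriori}
\|f*\Phi\|_\infty\le C_f\ra\one\bt^L\|\Phi\|_{\bt,L}.
\end{equation}
Likewise $f*\Phi\to0$ pointwise if $\Phi$ runs through $\bu$-bumps with $\bu\ge\one$ and $\max u_i\to\infty$. Indeed, the derivatives of $\Phi$ stay bounded in $L^1$ and tend to $0$ uniformly.

A parametrix gives $\delta_e=\sum X^\alpha h_\alpha$ with $h_\alpha\in C_c^N$ and $N$ as large as we wish. Writing $f=\sum X^\alpha(f*h_\alpha)$, we see that $\mathsf V$ contains $L^q$ for $1\le q<\infty$. By \eqref{nontan}, it also contains every $f\in\Sch'$ with $\G f\in L^p$.

\subsection{Maximal functions}

Let $\M F(x)$ be the supremum over $\bt$ of the averages of $|F|$ on $T(x,\bt)$, and put $\M_rF=(\M|F|^r)^{1/r}$.

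Take smooth compactly supported probability densities $\phi^i$, and convolve $\phi_\bt$ with its reflection. The result is a $\bt$-bump whose value at $e$ is $\|\phi_\bt\|_2^2\gtrsim|T(e,\bt)|^{-1}$. It therefore obeys this lower bound on $T(e,c\bt)$ for a fixed $c>0$. So $\M$ is dominated by a composition of $2k$ Hardy--Littlewood operators along cosets of the $G_i$. By the vector-valued maximal theorem on spaces of homogeneous type \cite{GLY}, $\M$ is bounded on $L^q$ and on $L^q(L^2(\mu))$ for $1<q<\infty$. For large $N_0$, we also have $\G f\lesssim\M f$.

Fix $r\in(0,p)$ and a large $a$ depending on $r$. Define Peetre's maximal function
\[
[F]_\bt(x)=\sup_y|F(xy)|\,w_\bt(y)^{-a}.
\]
Submultiplicativity gives $[F*\Phi]_\bt\le\|\Phi\|_{\bt,a}[F]_\bt$.

\begin{lemma}\label{peetre}
For smooth $F$ and small $\epsilon>0$,
\[
[F]_\bt\le C_\epsilon\M_r\tilde F+C\epsilon[\nabla_\bt F]_\bt,
\]
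where $\tilde F(x)$ is either $|F(x)|$ or the $L^2$ average of $F$ on $T(x,\bt)$.
\end{lemma}

\begin{proof}
Let $B=\{xyz:\|z\|_\bt<\epsilon\}$. Then $|F(xy)|\le\inf_B|F|+\epsilon\sup_B|\nabla_\bt F|$. Since $B\subseteq T(x',\bt)$ for $x'\in B$, we have $\inf_B|F|\le C_\epsilon\inf_B\tilde F$. Since $B\subseteq T(x,Cw_\bt(y)^C\bt)$, this is at most $C_\epsilon w_\bt(y)^{CQ/r}\M_r\tilde F(x)$. It suffices that $a\ge CQ/r$.
\end{proof}

\begin{lemma}\label{absorb}
Let $\mathcal A$ be a monotone sublinear operator with norm at most $1/2$ on two weighted Lebesgue spaces $E_1$ and $E_2$ with exponents in $[1,\infty]$. If $u\in E_1$, $v\ge0$ and $0\le u\le v+\mathcal Au$, then $\|u\|_{E_2}\le2\|v\|_{E_2}$.
\end{lemma}

\begin{proof}
Iteration gives $u\le\sum_{j<n}\mathcal A^jv+\mathcal A^nu$, and the last term tends to $0$ almost everywhere.
\end{proof}

We shall often apply this to small multiples of
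\[
\T_Lc(\bt)=\int\ra\bt\bs^{-L}\ra\bs\bt^{-1/2}c(\bs)\,d\mu(\bs),\qquad L\ge1.
\]
By Schur's test, $\T_L$ maps $L^q(\mu)$ to $L^q(\mu')$ for $1\le q\le\infty$ and either choice of $\mu'$. It is also bounded on the weighted $L^\infty$ space of functions that are $O(\ra\one\bt^{L-1})$.

\subsection{Vanishing moments}

Let $H$ be a homogeneous group, and let $\mathcal Z$ be a basis of its Lie algebra consisting of eigenvectors. Given $Z\in\mathcal Z$, write points of $H$ as $\exp(x')\exp(\tau Z)$, with $x'$ in the span of the other basis vectors. This change of coordinates is polynomial with polynomial inverse, and it turns $Z$ into $\partial_\tau$.

The closed subspace $\Sch_Z:=\bigcap_nZ^n\Sch(H)$ of $\Sch_0(H)$ consists of the functions whose Fourier transform in $\tau$ vanishes to infinite order at $0$. Thus $Z\Sch_Z=\Sch_Z$. Also $\Sch_Z=\Sch_Z^++\Sch_Z^-$, where the transforms of functions in $\Sch_Z^\pm$ are supported in $\pm[0,\infty)$.

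Fix a real even $\chi\in\Sch(\R)$ such that $\hat\chi=1$ near $0$ and $\operatorname{supp}\hat\chi\subseteq[-1/2,1/2]$. Let $\chi^Z$ be the corresponding measure on $\exp\R Z$.

\begin{lemma}\label{moments}
$\Sch_0(H)=\sum_{Z\in\mathcal Z}\Sch_Z$.
\end{lemma}

\begin{proof}
We use induction on $\dim H$, the case of dimension one being clear. Take $Y\in\mathcal Z$ of maximal degree; it is central. Integration along $Y$ maps $\Sch(H)$ to $\Sch(H/\exp\R Y)$ with kernel $Y\Sch$. It maps $\Sch_0$ into $\Sch_0$. For $Z\ne Y$ it maps $\Sch_Z$ onto $\Sch_Z$, because it is integration in one of the coordinates $x'$.

So each $\eta\in\Sch_0$ may be written as $\sum_{Z\ne Y}\eta_{Z,0}+Y\eta_1$, with $\eta_{Z,0}\in\Sch_Z$. Here $\eta_1\in\Sch_0$, since $Y$ is surjective on polynomials. Repeating, we obtain $\eta_{Z,j}\in\Sch_Z$ such that
\[
\eta-\sum_{j<n}\sum_{Z\ne Y}Y^j\eta_{Z,j}\in Y^n\Sch\qquad\forall n.
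\]
Put $\eta_Z=\sum_j(Y^j\eta_{Z,j})*\chi^Y_{R_j}$. Moving $Y^j$ onto $\chi^Y_{R_j}$ shows that a given Schwartz seminorm of the $j$th term tends to $0$ as $R_j\to\infty$, provided that $j$ is large in terms of that seminorm. Hence the series converges in $\Sch_Z$ if $R_j$ grows fast enough. Since $F-F*\chi^Y_R\in\Sch_Y$ for all $F\in\Sch$, the function $\eta-\sum_{Z\ne Y}\eta_Z$ lies in each of the closed spaces $Y^n\Sch$, and so in $\Sch_Y$.
\end{proof}

\subsection{The Calder\'on reproducing formula}

\begin{lemma}\label{expand}
Let $\phi^i\in\Sch(G_i)$ have integral $1$. For $\bt\in\Dy$, every $\bt$-bump $\Phi$ has an expansion
\[
\Phi=\sum_{\bs\in\Dy,\ \bs\le\bt}\phi_\bs*\Phi^\bs,\qquad
\|\Phi^\bs\|_{\bt,N}\lesssim\ra\bt\bs^{-L}\|\Phi\|_{\bt,N'},
\]
where $L$ and $N$ are arbitrary and $N'=N'(L,N,\phi)$.
\end{lemma}

\begin{proof}
Put $\Phi^0=\Phi$ and $\Phi^{l+1}=(\delta_e-\phi^1_{2^{-l}t_1})*\Phi^l$. The norm of the $l$th convolution operator for $\|\cdot\|_{\bt,N}$ is at most $1+\int(1+2^{-l}|y|)^N|\phi^1(y)|\,dy$. Hence
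\[
\|\Phi^l\|_{\bt,N}\le C_NA^l\|\Phi\|_{\bt,N},
\]
where $A=2+\|\phi^1\|_1$ does not depend on $N$. Use this bound for the first $l-J$ factors and Lemma \ref{bumps}(b) for the last $J$. This gives $\|\Phi^l\|_{\bt,N}\lesssim_JA^l2^{-Jl}\|\Phi\|_{\bt,N'}$ for every $J$. By telescoping, $\Phi=\sum_l\phi^1_{2^{-l}t_1}*\Phi^l$. Now expand each $\Phi^l$ in the same way using $\phi^2$, and continue.
\end{proof}

Choose $\zeta\in\Sch(H)$ whose Euclidean Fourier transform is $1$ near $0$. Put $\eta=-\partial_s\zeta_s|_{s=1}$ or $\eta=\zeta-\zeta_2$, according to $\mu$. Then
\begin{equation}\label{eta}
\eta\in\Sch_0(H),\qquad\int\eta_s\,d\mu(s)=\delta_e,\qquad\int_{s\ge1}\eta_s\,d\mu(s)=\zeta .
\end{equation}

\begin{lemma}
If $\phi\in\Sch(G_i)$ has integral $1$, then $(Z\phi)_{Z\in\mathcal Z_i}$ is admissible for both choices of $\mu$. In particular, there are real admissible functions with compact support.
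\end{lemma}

\begin{proof}
The last proof, carried out on $G_i$, gives $\eta=\sum_l\phi_{2^{-l}}*\eta^l$, where $\eta^l\in\Sch_0$ decays faster than any exponential. Hence $\int(\phi*\tilde\eta)_s\,d\mu(s)=\delta_e$, where $\tilde\eta=\sum_l(\eta^l)_{2^l}\in\Sch_0$. By Lemma \ref{moments} and reflection, $\tilde\eta=\sum\tilde Z\tilde\psi_Z$, with $\tilde\psi_Z\in\Sch_0$ and $\tilde Z$ right-invariant. Finally, $\phi*\tilde Z\tilde\psi_Z=(Z\phi)*\tilde\psi_Z$.
\end{proof}

For admissible $\psi^i$, write $\tilde\psi_\bs=\tilde\psi^k_{s_k}*\dots*\tilde\psi^1_{s_1}$, in reverse order. Then
\begin{equation}\label{calderon}
f*\Phi=\int f*\psi_\bs*\tilde\psi_\bs*\Phi\,d\mu(\bs)\qquad\forall f\in\mathsf V\quad\forall\Phi\in\Sch(G),
\end{equation}
pointwise, as an iterated improper integral with $s_k$ innermost. To see this, note that $\zeta^i=\int_{s\ge1}(\psi^i*\tilde\psi^i)_s\,d\mu$ is a Schwartz function with integral $1$, as its Fourier transform shows. Integration over $\epsilon\le s_i<R$ inserts the factor $\zeta^i_\epsilon-\zeta^i_R$. The first term is an approximate identity. The contribution of the second tends to $0$, by Lemma \ref{bumps}(a) and the remark after \eqref{apriori}. The same argument applies when $\psi^i\in\Sch_0$ and $\tilde\psi^i$ is a distribution supported at $e$.

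Finally, the one-parameter Littlewood--Paley equivalence in $L^2$, applied to one factor at a time, gives $\|\Sq f\|_2\eqsim\|f\|_2$ for $f\in L^2(G)$.

\section{The atomic Hardy space}

In this section, $\Sq$ is a discrete square function with compactly supported $\psi^i$.

\begin{prop}\label{synthesis}
Let $a_R$ be particles of sizes $\gamma_R$, and put $\gamma=(\sum\gamma_R^21_R)^{1/2}$.

\textup{(a)} $\sum_R|\langle a_R,\varphi\rangle|\lesssim_\varphi\|\gamma\|_p$ for all $\varphi\in\Sch(G)$.

\textup{(b)} If $\gamma\in L^2$, then $\sum a_R$ converges unconditionally in $L^2$, with norm $O(\|\gamma\|_2)$.

\textup{(c)} Every atom $a$ satisfies $\|a\|_p+\|\Sq a\|_p\lesssim1$.
\end{prop}

\begin{proof}
Take $R=T(x_R,\bs)$ and $\bt\in\Dy$. Put $\bu=\bs\vee\bt$, $\kappa=\ra\bt\bs$ and $\kappa'=\ra\bs\bt$.

In each term of $a_R$, all $kM$ vector fields have $\|\cdot\|_\bu\le1$, and $M$ of them have $\|\cdot\|_\bu\le\kappa^{-1}$. A vector in the unit ball of $\|\cdot\|_\bu$ is a sum of vectors in the unit balls of $\|\cdot\|_\bt$ and $\|\cdot\|_\bs$. Move the fields of the first kind to the left. The resulting commutators are bounded for $\|\cdot\|_\bu$ by \eqref{bracket}, and they shorten the product. By induction on the length, $a_R$ is a sum of boundedly many terms
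\begin{equation}\label{particle}
\kappa^{-M}X_1\cdots X_n\,b,\qquad n\le kM,\quad\|X_j\|_\bt\le1,\quad|b|\lesssim\gamma_R1_R.
\end{equation}

For (a), take $\bt=\one$. Then $\gamma_R\le|R|^{-1/p}\|\gamma\|_p$ and $|R|\ge\kappa^{-Q}|T(e,\bu)|\gtrsim\kappa^{-Q}\kappa'$. By \eqref{particle} and bounded overlap, the tubes in $\mathfrak R_\bs$ contribute $O(\kappa^{Q/p-M}\kappa'^{-1/p}\|\gamma\|_p)$. This is summable over $\bs$.

For general $\bt$, \eqref{particle} gives $|a_R*\psi_\bt|\lesssim\kappa^{-M}\gamma_R$. Next choose $i$ with $u_i/t_i=\kappa'$. Convolution with the factors preceding $\psi^i_{t_i}$ increases $\|\nabla_\bu\,\cdot\|_\infty$ by at most a constant factor, and $\psi^i$ has mean $0$. Hence also
\[
|a_R*\psi_\bt|\lesssim\kappa'^{-1}\|\nabla_\bu a_R\|_\infty\lesssim\kappa'^{-1}\kappa^d\gamma_R.
\]
The support of $a_R*\psi_\bt$ lies in $T(x_R,C\kappa\bs)$. Taking the geometric mean of the two bounds, we obtain
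\[
\sum_{R\in\mathfrak R_\bs}|a_R*\psi_\bt|\lesssim\kappa^{Q-(M-d)/2}\kappa'^{-1/2}\,\M\Bigl(\sum_{R\in\mathfrak R_\bs}\gamma_R1_R\Bigr).
\]
Fix the ratios $t_i/s_i$. The $L^2(\ell^2_\bt)$ norm of the left side is then $O(\kappa^{Q-(M-d)/2}\kappa'^{-1/2}\|\gamma\|_2)$. Summing over the ratios proves (b) for finite sums, and hence in general.

For an atom, the left side is supported in $\{\M1_\Omega\ge c\kappa^{-Q}\}$, which has measure $O(\kappa^{2Q}|\Omega|)$. By H\"older's inequality, its $L^p(\ell^2_\bt)$ quasinorm is $O(\kappa^{2Q/p-(M-d)/2}\kappa'^{-1/2})$. The $p$th powers are summable over the ratios, so $\|\Sq a\|_p\lesssim1$. The bound on $\|a\|_p$ follows from (b) and H\"older's inequality.
\end{proof}

\section{The area function and square function Hardy spaces}

\subsection{Comparison of square functions}

We say that a $\bt$-bump $\Theta$ \emph{oscillates} if, for each $N$, there is $N'$ such that
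\[
\|\Phi*\Theta\|_{\bu,N}\lesssim\ra\bu\bt^{-1}\|\Phi\|_{\bu,N'}\qquad\forall\Phi\in\Sch(G)\quad\forall\bu\ge\bt.
\]
By Lemma \ref{bumps}, $\psi_\bt$ oscillates whenever each $\psi^i$ has mean $0$, and so does the product of the same factors in any other order. If $\Theta$ oscillates and $\|X\|_\bt\le1$, then $X\Theta$ oscillates.

Fix admissible $\psi^i$ and $f\in\mathsf V$. Write $c(\bt)=[f*\psi_\bt]_\bt(x)$, suppressing $x$.

\begin{lemma}\label{key}
For each $L$ there is $N$ such that every oscillating $\bt$-bump $\Theta$ satisfies
\[
[f*\Theta]_\bt(x)\le C\|\Theta\|_{\bt,N}^{1/2}\,\T_Lc(\bt).
\]
The constant $C$ depends on $\Theta$ only through the constants in the definition of oscillation.
\end{lemma}

\begin{proof}
Put $\bu=\bs\vee\bt$, $\kappa=\ra\bt\bs$, $\kappa'=\ra\bs\bt$ and $J=\|\tilde\psi_\bs*\Theta\|_{\bu,a}$. By \eqref{compare},
\[
[f*\psi_\bs*\tilde\psi_\bs*\Theta]_\bt\le J\,[f*\psi_\bs]_\bu\le J\kappa^{ad}c(\bs).
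\]
Oscillation and \eqref{compare} give $J\lesssim\kappa'^{-1}\kappa^{C_0}$ for a fixed $C_0$.

If $\kappa>1$, choose $i$ with $t_i/s_i=\kappa$. The factors of $\tilde\psi_\bs*\Theta$ to the right of $\tilde\psi^i_{s_i}$ form a bump whose $i$th scale is $t_i$. So Lemma \ref{bumps} gives $J\lesssim\kappa^{-L'}\|\Theta\|_{\bt,N}$ for any $L'$ and suitable $N$. This also holds when $\kappa=1$. Take the geometric mean of the two bounds on $J$, with $L'$ large, and apply \eqref{calderon}.
\end{proof}

\begin{theorem}\label{square}
The spaces $\Hp{area}$, $\Hp{cts}$ and $\Hp{dis}$ coincide and do not depend on $\psi$. If the $\Theta_\bt$ oscillate uniformly, then, for $p'\in\{p,2\}$ and either measure $\mu'$,
\begin{equation}\label{peetresq}
\Bigl\|\Bigl(\int[f*\Theta_\bt]_\bt^2\,d\mu'(\bt)\Bigr)^{1/2}\Bigr\|_{p'}\lesssim\|\Sq f\|_{p'}.
\end{equation}
\end{theorem}

\begin{proof}
Put $F_\bt=f*\psi_\bt$ and $v(\bt)=\M_r\tilde F_\bt(x)$, as in Lemma \ref{peetre}. That lemma and Lemma \ref{key} give
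\[
c\le C_\epsilon v+C_L\epsilon\,\T_Lc
\]
for all $L$ and all small $\epsilon$. Suppose that $v\in L^2(\mu)$. By \eqref{apriori}, Lemma \ref{absorb} applies with $L$ and $\epsilon$ depending on $f$, and shows that $c\in L^2(\mu)$. Taking $L=1$ now gives $\|c\|_{L^2(\mu)}\lesssim\|v\|_{L^2(\mu)}$, with a constant independent of $f$.

By the vector-valued maximal theorem, $\|c\|_{L^{p'}(L^2(\mu))}$ is controlled both by the square function and by the area function. Lemma \ref{key} then gives \eqref{peetresq}, with either function on the right. The left side of \eqref{peetresq}, for a suitable $\Theta_\bt$, dominates any other square or area function.
\end{proof}

\subsection{The inclusion $\Hp{dis}\subseteq\Hp{atom}$}

\begin{theorem}\label{decomp}
If $f\in\mathsf V$, then $\|f\|_{\Hp{atom}}\lesssim\|\Sq f\|_p$. If $f\in L^2$, then also $\|f\|_p\lesssim\|\Sq f\|_p$.
\end{theorem}

\begin{proof}
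By Lemma \ref{moments}, the function $\eta$ of \eqref{eta} on $G_i$ equals $\sum_{Z\in\mathcal Z_i}Z^M\theta^{i,Z}$, with $\theta^{i,Z}\in\Sch_0(G_i)$. Put $\theta^{\mathbf Z}_\bs=\theta^{1,Z_1}_{s_1}*\dots*\theta^{k,Z_k}_{s_k}$. Then \eqref{calderon} reads
\[
f=\sum_{\bs\in\Dy}\sum_{\mathbf Z}(D_{s_1}Z_1)^M\cdots(D_{s_k}Z_k)^M(f*\theta^{\mathbf Z}_\bs).
\]
Define particles by $b_{R,\mathbf Z}=\pi_R\,(f*\theta_\bs^{\mathbf Z})$, and let $\gamma_R$ be their least sizes. Applying \eqref{peetresq} to the derivatives of $\theta_\bs^{\mathbf Z}$ gives $\|\gamma\|_{p'}\lesssim\|\Sq f\|_{p'}$ for $p'\in\{p,2\}$. By Proposition \ref{synthesis}(a), $f=\sum a_R$ unconditionally in $\Sch'$.

Let $E_j=\{\gamma>2^j\}$ and
\[
\mathfrak R^j=\{R:|R\cap E_{j+1}|\le|R|/2<|R\cap E_j|\},\qquad\Omega_j=\bigcup_{R\in\mathfrak R^j}R.
\]
Each $R$ with $\gamma_R>0$ lies in exactly one $\mathfrak R^j$, and $|\Omega_j|\lesssim|E_j|$ by the maximal theorem. Further,
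\[
\sum_{R\in\mathfrak R^j}\gamma_R^2|R|\le2\int_{\Omega_j\setminus E_{j+1}}\gamma^2\le2^{2j+3}|\Omega_j|.
\]
So $\sum_{R\in\mathfrak R^j}a_R$ is $\lambda_j=2^{j+2}|\Omega_j|^{1/p}$ times an atom, and $\sum\lambda_j^p\lesssim\|\gamma\|_p^p$. If $f\in L^2$, the decomposition converges in $L^2$ by Proposition \ref{synthesis}(b). The last assertion then follows from part (c).
\end{proof}

\section{The maximal function Hardy spaces}

\subsection{The inclusion $\Hp{radial}\subseteq\Hp{gmax}$}

\begin{prop}\label{radial}
Put $f^+=\sup_{\bt\in\Dy}|f*\phi_\bt|$. If $N_0$ is large enough in terms of $r$ and $\phi$, then
\[
\G f\le\sup_\bt\sup_{\|\Phi\|_{\bt,N_0}\le1}[f*\Phi]_\bt\lesssim\M_r(f^+)\qquad\forall f\in\mathsf V.
\]
\end{prop}

\begin{proof}
It suffices to consider $\bt\in\Dy$. Put $c(\bt)=[f*\phi_\bt]_\bt(x)$. Lemma \ref{expand} and \eqref{compare} give $[f*\Phi]_\bt(x)\lesssim\|\Phi\|_{\bt,N}\T_Lc(\bt)$, where $N$ depends on $L$. By Lemma \ref{peetre},
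\[
c\le C_\epsilon\M_r(f^+)(x)+C_L\epsilon\,\T_Lc.
\]
The argument of Theorem \ref{square}, with $L^\infty(\mu)$ in place of $L^2(\mu)$, gives $\sup c\lesssim\M_r(f^+)(x)$. Take $N_0\ge N$, for $L=1$.
\end{proof}

Together with \eqref{nontan}, this shows that the three maximal function spaces coincide and are independent of $\phi$ and of large $N_0$.

\subsection{The inclusion $\Hp{gmax}\subseteq\Hp{dis}$}

We first prove the form of Merryfield's inequality that we need; compare \cite{Mer,Rey}.

\begin{lemma}\label{martingale}
If $(u_j)_{j=0}^n$ and $(v_j)_{j=0}^n$ are bounded real martingales for the same filtration, then
\[
\sum_j\E\,(u_j-u_{j-1})^2v_{j-1}^2\le4\,\E\,u_n^2v_n^2+16\sum_j\E\,(u_{j-1}^2+u_j^2)(v_j-v_{j-1})^2.
\]
\end{lemma}

\begin{proof}
Put $\alpha=u_j-u_{j-1}$ and $\beta=v_j-v_{j-1}$. The martingale property gives
\[
\E(u_jv_j)^2-\E(u_{j-1}v_{j-1})^2=\E(\alpha v_{j-1}+u_j\beta)^2+2\,\E\,u_{j-1}v_{j-1}\alpha\beta.
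\]
The right side is at least $\E\bigl(\frac14\alpha^2v_{j-1}^2-u_j^2\beta^2-4u_{j-1}^2\beta^2\bigr)$. Now sum over $j$.
\end{proof}

\begin{theorem}\label{maxsq}
If $f\in\mathsf V$, then $\|\Sq f\|_p\lesssim\|\G f\|_p$.
\end{theorem}

\begin{proof}
We may assume that $f$ is real, $\G f\in L^p$, and $\Sq$ is discrete with real compactly supported $\psi^i$. We shall choose large parameters $A$, $B$ and $n\in\mathbb N$, in that order. Put $\rho=2^{-n}$.

\emph{Step 1: a random product.}
Fix one of the $n^k$ cosets $\Sigma=\prod\Sigma_i$ of $(\rho^{\mathbb Z})^k$ in $\Dy$, and a large cut-off $s_{\max}$. Let $h^i\in C_c^\infty(G_i)$ be probability densities with $h^i(e)>0$. Take independent random elements $\xi_{i,s}$ of $G_i$ with laws $h^i_{Bs}$, for $s\in\Sigma_i$ and $s\le s_{\max}$.

Order the pairs $(i,s)$ by decreasing $A^is$, breaking ties by decreasing $i$. If $(i,s)$ precedes $(l,s')$, then
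\begin{equation}\label{order}
s'\le A^ks,\qquad\text{and}\qquad s'<s/A\ \text{ if }i<l.
\end{equation}
Let $W$ be the product of all the $\xi_{i,s}$ in this order. Summing a geometric series of distances shows that $W$ converges. It also shows that any ordered product of variables following $\xi_{i,s}$ lies in $D_{Bs}(K_A)$, where $K_A$ is compact and independent of $B$ and $n$.

Given $\bt\in\Sigma$, call $\xi_{i,s}$ \emph{frozen}, \emph{leading} or \emph{trailing} according as $s>t_i$, $s=t_i$ or $s<t_i$. Let $\E^i_t$ integrate out the $\xi_{i,s}$ with $s\le t$, and put $\E_\bt=\prod_i\E^i_{t_i}$. These operators commute, by independence.

Move the frozen variables to the left in $W$. This gives $W=U_\bt V_\bt$, where $U_\bt$ is the ordered product of the frozen variables. The factor $V_\bt$ is the ordered product of the elements
\[
\tilde\xi_{i,s}=c_{i,s}^{-1}\,\xi_{i,s}\,c_{i,s}\in G_i\qquad(s\le t_i),
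\]
where $c_{i,s}$ is the product of the frozen variables following $\xi_{i,s}$. In particular,
\begin{equation}\label{size}
\|\tilde\xi_{i,s}\|_\bu\lesssim_{A,B}s/u_i\qquad\forall\bu\ge\bt.
\end{equation}

Choose $B=B(A)$ so large that $h^i\ge h^i(e)/2$ on all $K_A$-conjugates of $D_{1/B}(\operatorname{supp}\psi^i)^{-1}$. Then
\[
\vartheta_\bt=\bigotimes_i\frac{\psi^i_{t_i}(\tilde\xi_{i,t_i}^{-1})}{h^i_{Bt_i}(\xi_{i,t_i})}
\]
is bounded, does not involve trailing variables, and has mean $0$ in each leading variable separately. Define measures on $G$ by
\[
\Lambda_\bt=\E_\bt\,\delta_{V_\bt^{-1}},\qquad
\Theta'_\bt=\E_\bt\bigl(\vartheta_\bt\,\delta_{V_\bt^{-1}}\bigr),\qquad
\Theta_\bt=\E\,\Theta'_\bt .
\]
By \eqref{order}, $\Theta_\bt$ is independent of $s_{\max}$ once $s_{\max}\ge A^k\max t_i$. Varying the coset defines $\Theta_\bt$ for all $\bt\in\Dy$.

\emph{Step 2: properties of the kernels.}
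In this step, constants may depend on $A$ and $B$, but not on $n$ or the frozen variables.

Condition also on the trailing variables, and move them to the left in $V_\bt$. This conjugates the $i$th leading variable by an element of a $D_{t_i}$-dilate of a fixed compact set. Its law, with or without the weight from $\vartheta_\bt$, is therefore a $t_i\one_{\{i\}}$-bump. The trailing factors have a product $z$ with $\|z\|_\bt\lesssim1$, by \eqref{size}. Lemma \ref{bumps}(a) and averaging show that $\Lambda_\bt$, $\Theta_\bt'$ and $\Theta_\bt$ are $\bt$-bumps supported in $T(e,C\bt)$.

Let $V'$ be obtained from $V_\bt$ by deleting $\tilde\xi_{i,t_i}$. It does not involve $\xi_{i,t_i}$, so $\E(\vartheta_\bt\delta_{V'^{-1}})=0$. By \eqref{size}, $\|V_\bt-V'\|_\bu\lesssim t_i/u_i$ for $\bu\ge\bt$. Since $i$ is arbitrary, the mean value theorem shows that $\Theta_\bt$ oscillates.

If we instead delete all the trailing factors, then $V_\bt$ changes by $O(\rho)$ in $\|\cdot\|_\bt$. The measure $\Theta_\bt$ becomes the convolution $\psi'_\bt$ of the $\psi^i_{t_i}$, taken in the reverse of the order of the pairs $(i,t_i)$. Thus, in $\bt$-coordinates, $\Theta_\bt-\psi'_\bt$ is bounded in $\Sch$ and tends weakly to $0$ as $n\to\infty$. Bounded subsets of $\Sch$ are precompact, so
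\begin{equation}\label{close}
\lim_{n\to\infty}\sup_{\bt\in\Dy}\|\Theta_\bt-\psi'_\bt\|_{\bt,N}=0\qquad\forall N.
\end{equation}

\emph{Step 3: reduction to $\Theta_\bt$.}
By \eqref{order}, we pass from $\psi'_\bt$ to $\psi_\bt$ by exchanging adjacent factors whose scales differ by a factor of more than $A$. Lemma \ref{bumps}(c) gives $\|\psi_\bt-\psi'_\bt\|_{\bt,N}\lesssim A^{-1/2}$. This difference oscillates with constants independent of $A$.

Let $c(\bt)=[f*\psi_\bt]_\bt(x)$, and let $\epsilon$ be small. Choose $A$ large, and then $n$ large. By Lemma \ref{key} and \eqref{close},
\[
c(\bt)\le[f*\Theta_\bt]_\bt(x)+\epsilon\T_1c(\bt).
\]
Lemmas \ref{peetre} and \ref{key} then give $c(\bt)\le C\M_r(f*\Theta_\bt)(x)+2\epsilon\T_1c(\bt)$. By Proposition \ref{radial}, $c\in\ell^\infty$ for almost every $x$. Lemma \ref{absorb} and the vector-valued maximal theorem yield
\begin{equation}\label{reduction}
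\|\Sq f\|_p\lesssim\|\Sq_\Theta f\|_p,\qquad\text{where}\quad\Sq_\Theta f=\Bigl(\sum_{\bt\in\Dy}|f*\Theta_\bt|^2\Bigr)^{1/2}.
\end{equation}
The parameters $A$, $B$ and $n$ are now fixed.

\emph{Step 4: a distribution inequality.}
For $\lambda>0$, let $E=\{\G f\le\lambda\}$. Fix $x\in G$ and put
\[
F_\bt=\E_\bt f(xW):=f*\Lambda_\bt(xU_\bt),\qquad H_\bt=\E_\bt1_E(xW).
\]
Identities between conditional expectations of $f(xW)$ extend from continuous $f$ to distributions, since the kernels involved lie in bounded subsets of $C_c^\infty$. By \eqref{nontan} and \eqref{size},
\begin{equation}\label{control}
|F_\bt|\lesssim\G f(xW')
\end{equation}
whenever $W'$ arises from $W$ by altering variables $\xi_{i,s}$ with $s\le t_i/\rho$ within their supports.

Let each $t_i$ run over a finite interval of $\Sigma_i$ with least element $\sigma_i/\rho$. Put
\[
F=F_{\boldsymbol\sigma},\qquad H=H_{\boldsymbol\sigma},\qquad
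\Delta^I_\bt=\prod_{i\in I}(\E^i_{\rho t_i}-\E^i_{t_i}),
\]
and write $\Delta_\bt$ when $I=\{1,\dots,k\}$. Apply Lemma \ref{martingale} in each parameter in turn, with the variables and indices of the other parameters fixed. This gives
\begin{equation}\label{tensor}
\sum_\bt\E\,|\Delta_\bt F|^2H_\bt^2\lesssim\sum_{I\subseteq\{1,\dots,k\}}\ \sum_{(t_i)_{i\in I}}\ \sum_{\bt'}\E\,|F_{\bt'}|^2|\Delta^I_\bt H|^2,
\end{equation}
where $t_i'\in\{t_i,\rho t_i\}$ for $i\in I$, and $t_i'=\sigma_i$ otherwise. We integrate this in $x$.

Consider first $I=\emptyset$. Since $H^2\le H$, \eqref{control} gives $\E F^2H^2\lesssim\E\bigl((\G f)^21_E\bigr)(xW)$. The integral of this in $x$ is $\int_E(\G f)^2$.

Now let $I\ne\emptyset$. Where $\Delta^I_\bt H\ne0$, some $W'$ allowed in \eqref{control} for $\bt'$ satisfies $xW'\in E$. Hence $|F_{\bt'}|\lesssim\lambda$ there. By orthogonality,
\[
\sum_{(t_i)_{i\in I}}\E|\Delta_\bt^IH|^2\le\E(1-H)^2\le\mathbb P(xW\notin E),
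\]
whose integral in $x$ is $|E^c|$. So the right side of \eqref{tensor} has integral $O(\int\min\{\G f,\lambda\}^2)$.

On the left side, the properties of $\vartheta_\bt$ give $\E_\bt(\vartheta_\bt\Delta_\bt F)=\E_\bt(\vartheta_\bt F_{\rho\bt})=f*\Theta'_\bt(xU_\bt)$. Therefore
\[
|f*\Theta'_\bt(xU_\bt)|^2\lesssim\E_\bt|\Delta_\bt F|^2 .
\]
Also $1-H_\bt\le C_1\M1_{E^c}(xU_\bt)$. Thus $H_\bt\ge1/2$ whenever $xU_\bt$ lies in $E^*:=\{\M1_{E^c}\le1/(2C_1)\}$.

Make the change of variable $x\mapsto xU_\bt^{-1}$, and apply Jensen's inequality in the frozen variables. Then let the intervals and $s_{\max}$ grow, and sum over the cosets. We obtain
\[
\int_{E^*}(\Sq_\Theta f)^2\lesssim\int\min\{\G f,\lambda\}^2 .
\]
Since $|(E^*)^c|\lesssim|E^c|$, it follows that $|\{\Sq_\Theta f>\lambda\}|\lesssim\lambda^{-2}\int\min\{\G f,\lambda\}^2$. Multiply by $\lambda^{p-1}$, integrate, and use \eqref{reduction}.
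\end{proof}

\section{Singular integrals and the proofs of Theorems A and B}

\subsection{Boundedness of simple singular integrals}

\begin{prop}\label{bounded}
If $K$ is a simple singular kernel and $f\in L^2$, then $\|\Sq(f*K)\|_p\lesssim\|\Sq f\|_p$.
\end{prop}

\begin{proof}
Write $K=\int\theta_s\,ds/s$ with $\theta\in\Sch(G_I)$. For $\bt\in\Dy$ and $\sigma>0$, put $s=\sigma\min_{i\in I}t_i$ and $\bu=\bt\vee s\one_I$. Then $\theta_s*\psi_\bt$ is an oscillating $\bu$-bump. Its norms are $O(\min\{\sigma,1/\sigma\})$ by Lemma \ref{bumps}: if $\sigma\le1$ we use the cancellation of $\theta$, and otherwise that of the $\psi^i$ for which $i\in I$ and $t_i$ is least. By Lemma \ref{key},
\[
|f*K*\psi_\bt|\lesssim\int_0^\infty\min\{\sigma,1/\sigma\}^{1/2}\,\T_1c(\bu)\,\frac{d\sigma}\sigma .
\]
Now $\bt\le\bu\le\max\{1,\sigma\}\bt$, and $\T_1c$ is essentially constant on dyadic boxes. So the $\ell^2_\bt$ norm of $\T_1c(\bu)$ is $O((1+|\log\sigma|)^k\|c\|_{\ell^2})$. Minkowski's inequality and \eqref{peetresq} finish the proof.
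\end{proof}

\subsection{Singular integrals control the grand maximal function}

Let $\M^Z$ be the Hardy--Littlewood operator along the lines $\tau\mapsto x\exp(\tau Z)$. If $g\in L^2(G)$ has spectrum in a half-line $\pm[0,\infty)$ along these lines, then, for every $r>0$,
\begin{equation}\label{analytic}
\sup_t|g*\chi^Z_t|^r\lesssim_r\M^Z(|g|^r)\qquad\text{almost everywhere}.
\end{equation}
This is classical. On a line, subharmonicity bounds the $r$th power of the holomorphic extension of $g$ by the Poisson integral of $|g|^r$. Moreover, $g*\chi$ is the convolution of that extension at height one with a Schwartz function.

\begin{lemma}\label{onestep}
On $H=G_I$ there are $2\dim H$ simple singular kernels $K_Z^\pm$ with sum $\delta_e$, and a function $\phi\in\Sch(H)$ with integral $1$, such that
\[
\sup_t|f*\phi_t|^r\lesssim_r\sum_{Z,\pm}\M^Z(|f*K^\pm_Z|^r)\qquad\forall f\in L^2(G)\quad\forall r>0.
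\]
\end{lemma}

\begin{proof}
Take $\eta$ and $\zeta$ from \eqref{eta}, with $d\mu=ds/s$. By Lemma \ref{moments}, $\eta=\sum\theta^{Z,\pm}$ with $\theta^{Z,\pm}\in\Sch_Z^\pm$. Define
\[
K_Z^\pm=\int_0^\infty\theta_s^{Z,\pm}\,\frac{ds}s,\qquad\phi=\sum_{Z,\pm}K_Z^\pm*\chi^Z.
\]
By homogeneity, $f*\phi_t=\sum f*K_Z^\pm*\chi^Z_t$, and \eqref{analytic} applies to each $f*K_Z^\pm$. It remains to examine
\[
\phi=\zeta+\sum_{Z,\pm}\Bigl(\int_0^1\theta_s^{Z,\pm}*\chi^Z\,\frac{ds}s+\int_1^\infty\theta_s^{Z,\pm}*(\chi^Z-\delta_e)\,\frac{ds}s\Bigr).
\]
Take Fourier transforms in the coordinate $\tau$ of Section 1.4. The first integrand is $O(s^L)$ in $\Sch$ for every $L$, since the transform of $\theta^{Z,\pm}$ is flat at $0$ and $\hat\chi$ has compact support. The second is $O(s^{-L})$, since $\hat\chi-1$ vanishes near $0$. Both have mean $0$. Hence $\phi\in\Sch(H)$ and $\int\phi=1$.
\end{proof}

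\begin{theorem}\label{singmax}
There is a set $\mathcal K$ of the form described in Theorem B such that $\|\G f\|_p\lesssim\sum_{K\in\mathcal K}\|f*K\|_p$ for all $f\in L^2$ and all $p\in(0,1]$.
\end{theorem}

\begin{proof}
We may assume that $G_1=G$. Indeed, adjoining $G$ to the family with scale $t_0$ gives a norm equivalent to $\|\cdot\|_{\bt\vee t_0\one}$, and hence an equivalent grand maximal function.

We use induction on $k$. The case $k=1$ follows from Lemma \ref{onestep} and Proposition \ref{radial}. For $k>1$, let $\G_0$ be the grand maximal operator of $(G_1,\dots,G_{k-1})$. For $1\le i<k$, let $\G_i$ be that of the same family with $G_i$ replaced by $G_iG_k$.

Take $\phi^k$ from Lemma \ref{onestep} on $G_k$, and let $K=\int\theta_s\,ds/s$ be one of the kernels $K_Z^\pm$. Put $\phi'=\phi^1_{t_1}*\dots*\phi^{k-1}_{t_{k-1}}$. Then
\[
f*\phi'*K=f*K*\phi'+\sum_{i<k}\int_0^\infty f*\phi^1_{t_1}*\dots*(\phi^i_{t_i}*\theta_s-\theta_s*\phi^i_{t_i})*\dots*\phi^{k-1}_{t_{k-1}}\,\frac{ds}s .
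\]
By Lemma \ref{bumps}, the kernel in the $i$th integrand is $\min\{s/t_i,t_i/s\}^{1/2}$ times a $(t_1,\dots,t_{k-1},s)$-bump. When $\epsilon^2\le s/t_i\le\epsilon^{-2}$, it is also a bump for the family defining $\G_i$, with constants depending on $\epsilon$. Hence
\[
|f*\phi'*K|\le C\G_0(f*K)+C_\epsilon\sum_{0<i<k}\G_if+C\epsilon\,\G f .
\]
Apply Lemma \ref{onestep} to $f*\phi'$, take the supremum over dyadic scales, and use Proposition \ref{radial}. With $\mathcal A=\M\circ\sum_Z\M^Z$, we obtain
\[
(\G f)^r\le C_\epsilon\,\mathcal A\Bigl(\sum_{Z,\pm}\G_0(f*K_Z^\pm)^r+\sum_{0<i<k}(\G_if)^r\Bigr)+C\epsilon^r\mathcal A\bigl((\G f)^r\bigr).
\]
Since $\G f\in L^2$, Lemma \ref{absorb} applies for small $\epsilon$, with $E_1=L^{2/r}$ and $E_2=L^{p/r}$. It gives
\[
\|\G f\|_p\lesssim\sum_{Z,\pm}\|\G_0(f*K_Z^\pm)\|_p+\sum_{0<i<k}\|\G_if\|_p,
\]
and the inductive hypothesis applies to each term. The kernels chosen do not depend on $p$. For a flag, $\G_i=\G_0$, and the second sum may be dropped because $\sum K_Z^\pm=\delta_e$.
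\end{proof}

\subsection{Conclusion of the proofs}

For $f\in L^2$, Theorems \ref{singmax} and \ref{decomp}, Proposition \ref{bounded} and Theorem \ref{maxsq} give, in turn,
\[
\|\G f\|_p\lesssim\sum_{K\in\mathcal K}\|f*K\|_p\lesssim\sum_{K\in\mathcal K}\|\Sq(f*K)\|_p\lesssim\|\Sq f\|_p\lesssim\|\G f\|_p .
\]
By Proposition \ref{synthesis}, it follows that $\|\G a\|_p\lesssim1$ for all atoms $a$. If $f=\sum\lambda_ja_j$ in $\Sch'$, then $\G f\le\sum|\lambda_j|\G a_j$. Together with Theorems \ref{maxsq} and \ref{decomp}, this yields continuous inclusions
\[
\Hp{atom}\subseteq\Hp{gmax}\subseteq\Hp{dis}\subseteq\Hp{atom}.
\]
Theorem \ref{square} and Proposition \ref{radial} complete the proof of Theorem A. Finite combinations of atoms lie in $L^2$ and are dense in $\HF$. Theorem B therefore follows from the chain of inequalities above and Proposition \ref{bounded}. \qed

\section{Application to Riesz transforms on the Heisenberg group}

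We prove Theorem C. Let $Z$ be the central vector field, and write $\chi_s$ for $\chi_s^Z$. Let $h$ be the kernel of $e^{-\Lap}$, so that $h_t$ is the kernel of $e^{-t^2\Lap}$.

For $|\alpha|\ge1$, the kernel of $\mathcal R^\alpha$ is a multiple of $\int(X^\alpha h)_s\,ds/s$, so it is simple. The kernel of $\mathcal H$ is also simple. One inequality in Theorem C thus follows from Proposition \ref{bounded} and Theorem \ref{decomp}.

For the other, we may take $f\in L^2$ real. Put $q_0=(2\nu-1)/(2\nu-1+m)$, fix $q\in(q_0,p)$, and define
\[
f^\sharp=\sum_{|\alpha|\le m}\sup_s|\mathcal R^\alpha f*\chi_s| .
\]
Applying \eqref{analytic} to $(1\pm i\mathcal H)\mathcal R^\alpha f$ shows that $\|f^\sharp\|_p$ is controlled by the sum in Theorem C.

\begin{prop}\label{riesz}
For each $t\ge1$ and $\eta>0$, there is $C_{t,\eta}$ such that
\[
|f*h_t*\chi_s(e)|\le C_{t,\eta}\M_qf^\sharp(e)+\eta\,\G f(e)\qquad\forall s\ge1.
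\]
\end{prop}

\begin{proof}
Put $g=f*\chi_s$, whose central spectrum lies in $[-1/2,1/2]$. Put $\Gamma=\G f(e)^q$, which we may assume finite. In this proof $r>0$ denotes the Poisson variable, and
\[
\mathcal D=\partial_r^2-\Lap,\qquad\nabla=(\partial_r,X_1,\dots,X_{2\nu}).
\]
Let $\epsilon$ be small and $\rho=\epsilon^2$. Implicit constants are independent of $\epsilon$ and $s$.

\emph{Step 1: a differential inequality.}
Let $U=e^{-r\sqrt\Lap}g$ and $u=\Lap^{-m/2}U$. Define an $\ell^2$-valued function $W$ with components
\[
W_{n,j}=\epsilon^{2n+j-m}Z^n\nabla^ju\qquad(n\ge0,\quad0\le j\le m,\quad2n+j\ge m).
\]
We only use derivatives of $u$ of homogeneous order at least $m$. These are well defined because $\mathcal R^\alpha$ and $Z\Lap^{-1}$ are bounded on $L^2$. The function $W$ is smooth for $r>0$, it is continuous in $L^2$ for $r\ge0$, and $|U|\le|W|$.

We have $\mathcal Du=0$, and all $[X_i,X_l]$ are multiples of $Z$. This has three consequences:
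\begin{itemize}
\item $|\mathcal DW_{n,j}|\lesssim\epsilon^{-2}|W_{n+1,j}|$;
\item $\nabla W_{n,j}=\epsilon^{-1}W_{n,j+1}$ when $j<m$;
\item all antisymmetrisations and traces of the tensor $\nabla W_{n,m}$ in a pair of indices are $O(\epsilon^{-1}|W_{n+1,m-1}|)$.
\end{itemize}
Hence $\nabla W=P+O(\epsilon^{-1}|W|)$, where the nonzero components of $P$ are symmetric trace-free tensors of order $m+1$.

Calder\'on and Zygmund \cite{CZ} proved that $|\nabla^mH|^{q_0}$ is subharmonic for every harmonic function $H$ on $\R^{2\nu+1}$. Applied to harmonic polynomials, their theorem says that
\[
(2-q_0)\sum_l\langle P_l,w\rangle^2\le|P|^2|w|^2
\]
for symmetric trace-free $P$ of order $m+1$ and any tensor $w$ of order $m$. Here $P_l$ is obtained by fixing the first index. By the Cauchy--Schwarz inequality, this persists for direct sums. Where $W\ne0$,
\[
\mathcal D|W|^q=q|W|^{q-2}\Bigl(|\nabla W|^2-(2-q)\frac{|\langle\nabla W,W\rangle|^2}{|W|^2}+\langle\mathcal DW,W\rangle\Bigr).
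\]
Since $q>q_0$, the cross terms may be absorbed. So $v=|W|^q$ satisfies
\[
\mathcal Dv\ge-\beta v,\qquad\beta=C\epsilon^{-2}.
\]
The same computation for $(|W|^2+\delta)^{q/2}$, with $\delta\to0$, shows that this holds everywhere in the sense of distributions.

Start a Brownian motion with generator $\partial_r^2$ at $r\in(0,r_0)$, and let $\tau$ and $b$ be its exit time and exit position. Take $r_0=c\epsilon$, with $c$ so small that $\E e^{4\beta\tau}\le2$. For $0\le\varphi\in C_c^\infty$, the continuous function $e^{\beta\sigma}\langle v(\cdot,r),e^{-\sigma\Lap}\varphi\rangle$ is $O(e^{\beta\sigma})$ and is a subsolution for $\partial_\sigma+\partial_r^2$. Optional stopping gives
\begin{equation}\label{FK}
v(\cdot,r)\le\E\bigl(e^{\beta\tau}e^{-\tau\Lap}v(\cdot,b)\bigr).
\end{equation}

\emph{Step 2: a local norm.}
Let $|y|_c$ be the control norm, and let $A_\sigma$ average over control balls of radius $\sigma$. Fix $L\ge Q+N_1$, and put
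\[
\omega(y)=(1+|y|_c)^{-L},\qquad\|F\|_*=\sup_y\omega(y)\,A_\rho|F|(y).
\]
Then $\|F\|_*\lesssim\sup\omega|F|$ and $\|F\|_*\le C_\epsilon\M F(e)$. Covering by balls of radius $\rho$ gives $\|A_\sigma F\|_*\lesssim(1+\sigma)^L\|F\|_*$. By the Gaussian bounds, $\|e^{-\tau\Lap}F\|_*\lesssim(1+\tau)^L\|F\|_*$.

Let $Y=\sup_{0<r\le\rho}\|v(\cdot,r)\|_*$. This is finite because $W(\cdot,r)$ is bounded in $L^2$. For $r\le\rho$ we have $\mathbb P(b=r_0)=r/r_0\lesssim\epsilon$. So \eqref{FK} and the Cauchy--Schwarz inequality give
\begin{equation}\label{Y}
Y\lesssim\|v(\cdot,0)\|_*+\epsilon^{1/2}\|v(\cdot,r_0)\|_* .
\end{equation}

\emph{Step 3: derivatives of $U$.}
We use two standard estimates. First, $\mathcal D$ is hypoelliptic, homogeneous and left-invariant. The Hardy--Littlewood argument \cite[\S9]{FS} therefore gives, for $n,j\le m+1$,
\begin{equation}\label{interior}
\sup_{r\le r'\le2r}|r^{2n+j}Z^n\nabla^jU(\cdot,r')|^q\lesssim\frac1r\int_{r/2}^{3r}A_r\bigl(|U(\cdot,r')|^q\bigr)\,dr'.
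\end{equation}
Second, let $F\in L^2$ have central spectrum in $[-1/2,1/2]$. The Plancherel--P\'olya inequality gives, uniformly in $n\ge0$,
\begin{equation}\label{PP}
|Z^nF(y)|^q\lesssim\int_\R|F(y\exp\sigma Z)|^q(1+|\sigma|)^{-L-2}\,d\sigma .
\end{equation}
This averaging operator is bounded for $\|\cdot\|_*$.

By \eqref{nontan}, $|g*h_\sigma(y)|\lesssim(1+|y|_c/\sigma)^{N_1}\G f(e)$. Subordination then gives $\omega|U(\cdot,r)|^q\lesssim\Gamma$ for $r\ge1/2$. By \eqref{interior},
\begin{equation}\label{low}
\omega\,|U(\cdot,\rho/3)|^q\lesssim Y.
\end{equation}
For $\rho/3\le r\le1$, we have $U(\cdot,r)=\E\,e^{-\tau\Lap}U(\cdot,b)$, where $\tau$ and $b$ now refer to that interval. Hence $\omega|U(\cdot,r)|^q\lesssim Y+\Gamma$ there. Altogether, $\||U(\cdot,r)|^q\|_*\lesssim Y+\Gamma$ for all $r>0$.

For $r\le1$, apply \eqref{interior} with $n=0$, and then \eqref{PP}. For $r\ge1$, use the pointwise bound on $U$, treating $\min\{n,m\}$ central derivatives by \eqref{interior} and the rest by \eqref{PP}. For all $n\ge0$, $j\le m+1$ and $r>0$, we obtain
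\begin{equation}\label{derivs}
\Bigl\|\sup_{r\le r'\le2r}|Z^n\nabla^jU(\cdot,r')|^q\Bigr\|_*\lesssim\bigl(r^{-j}(1+r)^{-2\min\{n,m\}}\bigr)^q(Y+\Gamma).
\end{equation}

\emph{Step 4: the boundary terms.}
When $2n+j>m$, the spectral theorem gives
\[
Z^n\nabla^ju(\cdot,r)=\int_r^\infty\frac{(\sigma-r)^{m-1}}{(m-1)!}\,Z^n\nabla^jU(\cdot,\sigma)\,d\sigma.
\]
We split this integral dyadically and use \eqref{derivs}, recalling that $q\le1$.

At $r=0$, the components with $j<m<2n+j$ contribute $O(\epsilon^q(Y+\Gamma))$ in total to $\|v(\cdot,0)\|_*$. The other components have $j=m$ or $2n+j=m$. As $Z$ is a commutator, they are linear combinations of the functions $\epsilon^{2l}Z^l\mathcal R^\alpha g$ with $|\alpha|\le m$. By \eqref{PP},
\[
\|v(\cdot,0)\|_*\lesssim\|(f^\sharp)^q\|_*+\epsilon^q(Y+\Gamma).
\]
The same splitting gives $\|\sup_{r\le r'\le2r}|r\,\partial_rW(\cdot,r')|^q\|_*\lesssim Y+\Gamma$ for $r\le1$. Integrating $\partial_rW$ from $\rho$ to $r_0$, we find that
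\[
\|v(\cdot,r_0)\|_*\lesssim\log(1/\epsilon)\,(Y+\Gamma).
\]
Insert both bounds in \eqref{Y} and absorb $Y$. For small $\epsilon$,
\[
Y\le C_\epsilon\M_qf^\sharp(e)^q+\epsilon^{q/3}\Gamma .
\]

Finally, $|U(\cdot,\rho/3)*h_t(e)|\lesssim_tY^{1/q}$ by \eqref{low}. We also have
\[
|(e^{-\tau\Lap}-1)(g*h_t)(e)|\lesssim\min\{1,\tau\}\,\G f(e).
\]
By subordination, $U(\cdot,\rho/3)*h_t(e)$ therefore differs from $g*h_t(e)$ by $O(\rho\,\G f(e))$. The proposition follows on taking $\epsilon$ small.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\eta>0$ and let $J$ be large. By translation and dilation, Proposition \ref{riesz} gives
\[
|f*h_{t_1}*\chi_{t_2}|\le C_{J,\eta}\M_qf^\sharp+\eta\,\G f
\]
for all $\bt\in\Dy$ with $t_1\le2^Jt_2$. If $t_1>2^Jt_2$, then replacing $t_2$ by $2^{-J}t_1$ changes the left side by $O(2^{-J}\G f)$, by Lemma \ref{bumps}(b). Hence $f^+\le C_\eta\M_qf^\sharp+2\eta\,\G f$. Proposition \ref{radial}, with $r=q$, yields
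\[
(\G f)^q\le C_\eta\M\M\bigl((f^\sharp)^q\bigr)+C\eta^q\M\bigl((\G f)^q\bigr).
\]
For small $\eta$, Lemma \ref{absorb} applies with $E_1=L^{2/q}$ and $E_2=L^{p/q}$, and gives $\|\G f\|_p\lesssim\|f^\sharp\|_p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bro} J. Brossard, \emph{Comparaison des ``normes'' $L^p$ du processus croissant et de la variable maximale pour les martingales r\'eguli\`eres \`a deux indices}, Ann. Probab. 8 (1980).

\bibitem{CZ} A. P. Calder\'on and A. Zygmund, \emph{On higher gradients of harmonic functions}, Studia Math. 24 (1964).

\bibitem{Car} L. Carleson, \emph{Two remarks on $H^1$ and BMO}, Adv. Math. 22 (1976).

\bibitem{CF} S.-Y. A. Chang and R. Fefferman, \emph{A continuous version of duality of $H^1$ with BMO on the bidisc}, Ann. of Math. 112 (1980).

\bibitem{CCLLO} P. Chen, M. G. Cowling, M.-Y. Lee, J. Li and A. Ottazzi, \emph{Flag Hardy space theory on Heisenberg groups and applications}, arXiv:2102.07371.

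\bibitem{CG} M. Christ and D. Geller, \emph{Singular integral characterizations of Hardy spaces on homogeneous groups}, Duke Math. J. 51 (1984).

\bibitem{CD} R. R. Coifman and B. Dahlberg, \emph{Singular integral characterizations of nonisotropic $H^p$ spaces and the F. and M. Riesz theorem}, Proc. Sympos. Pure Math. 35 (1979).

\bibitem{CFLY} M. G. Cowling, Z. Fan, J. Li and L. Yan, \emph{Characterizations of product Hardy spaces on stratified groups by singular integrals and maximal functions}, arXiv:2210.01265.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. 129 (1972).

\bibitem{FoS} G. B. Folland and E. M. Stein, \emph{Hardy Spaces on Homogeneous Groups}, Princeton University Press, 1982.

\bibitem{FGWW} Z. Fu, L. Grafakos, W. Wang and Q. Wu, \emph{Characterizations of Hardy spaces on tube domains over polyhedral cones}, arXiv:2603.16097.

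\bibitem{GLY} L. Grafakos, L. Liu and D. Yang, \emph{Vector-valued singular integrals and maximal functions on spaces of homogeneous type}, Math. Scand. 104 (2009).

\bibitem{HLLW} Y. Han, M.-Y. Lee, J. Li and B. D. Wick, \emph{Maximal functions, Littlewood--Paley theory, Riesz transforms and atomic decomposition in the multi-parameter flag setting}, Mem. Amer. Math. Soc. 279 (2022), no. 1373.

\bibitem{HLW} Y. Han, C.-C. Lin and X. Wu, \emph{Boundedness of singular integrals with flag kernels on weighted flag Hardy spaces}, Pacific J. Math. 302 (2019).

\bibitem{HLS} Y. Han, G. Lu and E. Sawyer, \emph{Flag Hardy spaces and Marcinkiewicz multipliers on the Heisenberg group}, Anal. PDE 7 (2014).

\bibitem{LLWW} J. Li, C.-W. Liang, C. Wen and Q. Wu, \emph{Maximal functions with twisted structures, distribution inequality and applications}, arXiv:2604.00345.

\bibitem{Mer} K. G. Merryfield, \emph{On the area integral, Carleson measures and $H^p$ in the polydisc}, Indiana Univ. Math. J. 34 (1985).

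\bibitem{MRS} D. M\"uller, F. Ricci and E. M. Stein, \emph{Marcinkiewicz multipliers and multi-parameter structure on Heisenberg (-type) groups, I}, Invent. Math. 119 (1995).

\bibitem{NRSW} A. Nagel, F. Ricci, E. M. Stein and S. Wainger, \emph{Singular integrals with flag kernels on homogeneous groups, I}, Rev. Mat. Iberoam. 28 (2012).

\bibitem{Pee} J. Peetre, \emph{On spaces of Triebel--Lizorkin type}, Ark. Mat. 13 (1975).

\bibitem{Rey} G. Rey, \emph{Merryfield's inequality for multiparameter martingales}, arXiv:2506.02974.

\bibitem{Sato} S. Sato, \emph{Hardy spaces on homogeneous groups and Littlewood--Paley functions}, arXiv:1905.04015.

\bibitem{Str} B. Street, \emph{Multi-parameter Singular Integrals}, Princeton University Press, 2014.

\bibitem{ST} J.-O. Str\"omberg and A. Torchinsky, \emph{Weighted Hardy Spaces}, Lecture Notes in Math. 1381, Springer, 1989.

\bibitem{WW} W. Wang and Q. Wu, \emph{Flag-like singular integrals and associated Hardy spaces on a kind of nilpotent Lie groups of step two}, arXiv:2406.01453.

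\bibitem{Wu} X. Wu, \emph{An atomic decomposition characterization of flag Hardy spaces $H^p_F(\R^n\times\R^m)$ with applications}, J. Geom. Anal. 24 (2014).

\end{thebibliography}

\end{document}
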